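\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bsep}{\beta_{\mathrm{sep}}}

\begin{document}

\title{The separating Noether number of the non-abelian groups of order $pq$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For primes $p>q$, the orbits of any non-modular representation of the non-abelian group
of order $pq$ are shown to be separated by polynomial invariants of degree at most $p+1$.
Over an algebraically closed field this bound is exact.
\end{abstract}

\section{Introduction}\label{sec:intro}

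Let $G$ be a finite group and $\F$ an algebraically closed field whose characteristic does not
divide $|G|$. The \emph{separating Noether number} $\bsep(G)$, introduced by Kohls and Kraft
\cite{KK}, is the least integer $d$ such that in every finite dimensional $G$-module any two
distinct orbits are told apart by a polynomial invariant of degree at most $d$. It is bounded
above by the Noether number $\beta(G)$, the corresponding degree bound for generating the
algebras of invariants. For abelian groups it can be studied through zero-sum sequences (see
\cite{Dom}, \cite{Huang}), and Domokos and Schefler \cite{DS1}, \cite{DS2} computed it for the
groups of order less than $32$. Exact values for infinite series of non-abelian groups are scarce.

The first series one meets consists of the non-abelian groups $Z_p\rtimes Z_q$, where $p,q$ are
primes and $q\mid p-1$. These groups occur as basic cases in the general estimates of
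\cite{CzD1} and \cite{HMP}, and Pawale \cite{Pawale} conjectured that their Noether number is
$p+q-1$. Their separating Noether number has been known only for $q=2$ and, by the work of
Cziszter \cite{Cz}, for $q=3$. For $q\ge5$ the best published upper bounds that we know are
inherited from the bounds on $\beta$ in \cite[Proposition 2.15]{CzD1}. They are
$\frac32(p+q(q-2))-2$ if $p>q(q-2)$, and $2p+(q-2)\sqrt{2p}-2$ otherwise (see
\cite[Section 2]{HMP}).

Our main result, Theorem~\ref{thm:main}, settles the problem for all $p$ and $q$, in every
non-modular characteristic:
\[\bsep(Z_p\rtimes Z_q)=p+1.\]
So the answer does not depend on $q$. One consequence is that separating the orbits saves at
least $q-2$ in degree compared with generating the invariants. Pawale's conjecture itself, which
concerns generators, is not decided here.

As in the paper \cite{CzD2} of Cziszter and Domokos on groups with a cyclic
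subgroup of index two, invariants are written as transfers of monomials, and monomials are
read as zero-sum sequences. A step there (Lemma~7.2 of \cite{CzD2}, which builds on an
argument of Savchev and Chen) follows a chain of sequences whose sets of partial sums gain at
least two elements each time, and exploits the rigidity that sets in when the gain is only one.
We prove a similar dichotomy for subspaces instead of sets. Each partial sum $b$ corresponds to the
space of functions which the monomials of weight $b$ induce on two given orbits. The gain of two
is just what is needed to handle both orbits within degree $p+1$.

Two further ingredients have precedents. Linear analogues of sumset theorems for spaces of
functions on a finite set were developed for example in \cite{MZ}. The degree needed to
interpolate on a generic orbit was used by Blum-Smith and Derksen \cite{BSD} to bound the
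degrees of generators of fields of invariants.

Section~\ref{sec:prel} contains a reduction lemma, which allows us to concentrate on a single
irreducible module, and the addition theorems that we use. The lower bound is given in
Section~\ref{sec:lower}. A statement on zero-sum sequences is proved in
Section~\ref{sec:zerosum} and is applied in Section~\ref{sec:degenerate} to the vectors that have
a zero coordinate. The core of the paper is the growth estimate of Section~\ref{sec:growth},
whose combinatorial part is separated out in Section~\ref{sec:cosets}. The remaining vectors are
treated with its help in Section~\ref{sec:full}, and the pieces are put together in
Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prel}

All modules are finite dimensional over the field $\F$ fixed above. We write $\F[V]$ for the
algebra of polynomial functions on a $G$-module $V$, and $G_v$ for the stabilizer of $v\in V$.
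For $v,v'\in V$ the notation
\[v\equiv_d v'\]
means that $f(v)=f(v')$ for all $f\in\F[V]^G$ with $\deg(f)\le d$. Thus $\bsep(G)$ is the least
$d$ such that $v\equiv_d v'$ implies $Gv=Gv'$ in every $G$-module. We say that $v$ is
\emph{isolated in degree $e$} if some $P\in\F[V]$ of degree at most $e$ takes the value $1$ at
$v$ and vanishes on $Gv\setminus\{v\}$.

\begin{lemma}\label{lemma:reduction}
Let $V,W$ be $G$-modules. Suppose that $v\in V$ is isolated in degree $e$ and that $K:=G_v$ is
cyclic. If $(v,w)\equiv_{e+|K|}(v,w')$ in $V\oplus W$, then $w'\in Kw$. In particular $(v,w)$
and $(v,w')$ have the same orbit.
\end{lemma}

\begin{proof}
Let $P$ isolate $v$, and let $f\in\F[W]^K$ have degree at most $|K|$. The $G$-invariant
$\sum_{g\in G}(Pf)\circ g$ has degree at most $e+|K|$. Its values at the two points are
$|K|f(w)$ and $|K|f(w')$, so $f(w)=f(w')$. Since $\beta(K)=|K|$, such polynomials $f$ generate
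$\F[W]^K$, and hence they separate the $K$-orbits.
\end{proof}

For a prime $p$ let $\Z_p$ be the field of residues modulo $p$. The following three results will
be needed.

\begin{theorem}\label{thm:additive}
Let $X,Y$ be non-empty subsets of $\Z_p$.
\begin{itemize}
\item[(i)] {\rm (Cauchy--Davenport)} $|X+Y|\ge\min\{p,|X|+|Y|-1\}$.
\item[(ii)] {\rm (Vosper \cite{Vosper})} If $|X|,|Y|\ge2$ and $|X+Y|=|X|+|Y|-1\le p-2$, then
$X$ and $Y$ are arithmetic progressions.
\item[(iii)] {\rm (Hanson--Petridis \cite{HP})} If $X+Y\subseteq\Gamma\cup\{0\}$ for a proper
subgroup $\Gamma$ of $\Z_p^\times$, then $|X||Y|\le|\Gamma|+|(-X)\cap Y|$.
\end{itemize}
\end{theorem}

By rescaling $X$ and $Y$, part (iii) holds also with a coset of $\Gamma$ in place of $\Gamma$.

From now on $G$ is the non-abelian group of order $pq$. We write it as $G=A\rtimes H$, where
$A=\langle a\rangle$ has order $p$, $H$ is the subgroup of order $q$ in $\Z_p^\times$, and
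$kak^{-1}=a^k$ for $k\in H$. The elements of $H$ add up to zero in $\Z_p$. For odd $q$ we have
$H\cap(-H)=\emptyset$ and $p\ge2q+1$.

An irreducible $G$-module on which $A$ acts non-trivially is induced from a character of $A$.
Hence for a suitable primitive $p$-th root of unity $\omega\in\F$ it is isomorphic to
\begin{equation}\label{eq:V}
V=\F^H,\qquad (av)_s=\omega^sv_s,\qquad (kv)_s=v_{ks}\qquad(s,k\in H).
\end{equation}
The letter $V$ is reserved for such a module in the sequel, and $x_s$ $(s\in H)$ are its
coordinate functions. The \emph{support} of $v\in V$ is the set $\{s\in H: v_s\ne0\}$. No
non-zero vector is fixed by $a$, so the stabilizer of a non-zero vector is trivial or conjugate
to $H$. In the second case its support is all of $H$.

The \emph{weight} of a monomial $m=x_{s_1}\cdots x_{s_j}$ is $\theta(m):=s_1+\dots+s_j\in\Z_p$,
and its \emph{support} is $\{s_1,\dots,s_j\}$. We have $m\circ a=\omega^{\theta(m)}m$, so
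$\F[V]^A$ is spanned by the monomials for which $(s_1,\dots,s_j)$ is a zero-sum sequence. Such a
monomial yields the $G$-invariant
\[\tau(m):=\sum_{k\in H}m\circ k.\]
Note that $x_s\circ k=x_{ks}$.

\begin{lemma}\label{lemma:isolate}
Let $v\in V$. Suppose that for each $b\in\Z_p$ there is a linear combination $f_b$ of monomials
of weight $b$ and degree at most $e$ such that $f_b(v)=1$ and $f_b$ vanishes on
$Hv\setminus\{v\}$. Then $v$ is isolated in degree $e$.
\end{lemma}

\begin{proof}
Put $P:=\frac1p\sum_b f_b$. Each point of $Gv$ has the form $a^iw$ with $i\in\Z_p$ and
$w\in Hv$. The value $P(a^iw)=\frac1p\sum_b\omega^{bi}f_b(w)$ equals $1$ if $w=v$ and $i=0$,
and it equals $0$ otherwise.
\end{proof}

\section{A lower bound}\label{sec:lower}

The next statement is the easy half of the main result. For $q=3$ it is contained in \cite{Cz}.

\begin{proposition}\label{prop:lower}
We have $\bsep(G)\ge p+1$.
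\end{proposition}

\begin{proof}
Let $U=\F$ be a non-trivial one-dimensional $G$-module with coordinate function $y$, and let
$\zeta$ be a primitive $q$-th root of unity. Take $v\in V$ with support $\{1\}$. As $G_v$ is
trivial, the points $(v,1)$ and $(v,\zeta)$ of $V\oplus U$ have different orbits.

Let $f\in\F[V\oplus U]^G$ have degree at most $p$. A monomial of $f$ which is non-zero at one of
these points has the form $x_1^iy^j$, and $p\mid i$ because $f$ is $A$-invariant. If $i=p$, then
$j=0$. If $i=0$, then $q\mid j$, because the restriction of $f$ to $U$ is $H$-invariant. In both
cases the monomial has the same value at the two points. Hence $(v,1)\equiv_p(v,\zeta)$.
\end{proof}

In Sections~\ref{sec:zerosum}--\ref{sec:full} we assume that $q\ge5$, and so $p\ge11$.

\section{Zero-sum sequences with a given support}\label{sec:zerosum}

Let $S$ be a non-empty subset of $H$. We identify the monomials in the variables $x_s$
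$(s\in S)$, or equivalently the sequences over $S$, with their exponent vectors in $\Z^S$. Then
$\theta$ extends to a surjective homomorphism $\Z^S\to\Z_p$. Its kernel $\Lambda_S$ has index
$p$. By Theorem~\ref{thm:additive}~(i) the sum of $j$ copies of $S\cup\{0\}$ has at least
$\min\{p,j|S|+1\}$ elements. This gives:

\begin{lemma}\label{lemma:cover}
Every $b\in\Z_p$ is the sum of a sequence over $S$ of length at most $\lceil(p-1)/|S|\rceil$.
\end{lemma}

\begin{lemma}\label{lemma:lattice}
If $\emptyset\ne S\subsetneq H$, then $\Lambda_S$ is generated by the zero-sum sequences of
length at most $p+1$ whose support is exactly $S$.
\end{lemma}

\begin{proof}
Denote by $\Lambda$ the subgroup generated by these sequences, and put $n:=|S|$. For $n=1$ the
sequence of length $p$ generates $\Lambda_S$.

Let $S=\{s,t\}$. Since $t\ne\pm s$, we have $t=-cs$ with an integer $2\le c\le p-2$. Put
$j:=\lceil p/c\rceil$, so that $0<jc-p<c$. The exponent vectors $(c,1)$ and $(jc-p,j)$ have
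positive entries and belong to $\Lambda_S$. Their lengths are less than $c+p/c\le p+1$, and
their determinant is $p$. Hence $\Lambda=\Lambda_S$.

Now let $n\ge3$ and $r:=\lceil(p-1)/n\rceil$. We claim that
\begin{equation}\label{eq:length}
n+2r+1\le p+1.
\end{equation}
As $r\le1+(p-2)/n$, it is enough to have $n+2(p-2)/n\le p-2$, which is equivalent to
$p-2\ge n+2+4/(n-2)$. For $n=3$ this says $p\ge11$. For $n\ge4$ it follows from
$p\ge2q+1\ge2n+3$.

By Lemma~\ref{lemma:cover} we can fix for each $b\in\Z_p$ a sequence $T_b$ with sum $b$ and
length at most $r$, where $T_0$ is empty. Suppose that $T,T'$ have the same sum and have length
at most $r+1$. Take each element of $S$ once and append a suitable $T_b$. This gives a sequence
$J$ with support $S$, sum $-\theta(T)$ and length at most $n+r$. By \eqref{eq:length} both $T+J$
and $T'+J$ lie in $\Lambda$, so $T\equiv T'$ modulo $\Lambda$.

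In particular, appending an element $s\in S$ to $T_b$ produces a sequence congruent to
$T_{b+s}$. By induction on the length, every sequence $T$ over $S$ is congruent to
$T_{\theta(T)}$. Each element of $\Lambda_S$ is the difference of two sequences with the same
sum, and therefore it belongs to $\Lambda$.
\end{proof}

\section{Vectors with a zero coordinate}\label{sec:degenerate}

\begin{proposition}\label{prop:degenerate}
Let $v\in V$ have support $S$, where $\emptyset\ne S\ne H$.
\begin{itemize}
\item[(i)] The vector $v$ is isolated in degree $p$.
\item[(ii)] If $v'\in V$ has at most $|S|$ non-zero coordinates and $v\equiv_{p+1}v'$, then
$Gv=Gv'$.
\end{itemize}
\end{proposition}

\begin{proof}
For a monomial $m$ with support $S$ and for $k\in H$, the value $m(kv)$ is non-zero if and only
if $kS=S$. Since $H$ has prime order, this happens only for $k=1$.

(i) By Lemma~\ref{lemma:cover}, for each $b\in\Z_p$ there is a monomial $m_b$ with support $S$,
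weight $b$ and degree at most $|S|+\lceil(p-1)/|S|\rceil$. This number equals $p$ if $|S|=1$,
and it is at most $q-1+(p-1)/2<p$ otherwise. Apply Lemma~\ref{lemma:isolate} with
$f_b:=m_b/m_b(v)$.

(ii) Let $\mathcal M$ be the set of monomials with support $S$, weight zero and degree at most
$p+1$. It is not empty, and for $m\in\mathcal M$ we have
\[\tau(m)(v')=\tau(m)(v)=m(v)\ne0.\]
So $m(kv')\ne0$ for some $k\in H$. Replacing $v'$ by $kv'$ we may assume that the support of
$v'$ contains $S$, and then it equals $S$. Now $\tau(m)(v')=m(v')$, so $m(v')=m(v)$ for all
$m\in\mathcal M$.

Consider the homomorphism $\Z^S\to\F^\times$ that sends the basis vector indexed by $s$ to
$v'_s/v_s$. It is trivial on $\mathcal M$, hence on $\Lambda_S$ by Lemma~\ref{lemma:lattice}.
Thus it factors through $\theta$. This means that for some $i$ we have $v'_s=\omega^{is}v_s$ for
all $s\in S$, that is, $v'=a^iv$.
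\end{proof}

\section{A result on sums of cosets}\label{sec:cosets}

By a \emph{coset} we always mean a coset of $H$ in $\Z_p^\times$.

\begin{lemma}\label{lemma:connected}
\begin{itemize}
\item[(i)] If $\emptyset\ne X\subseteq\Z_p^\times$ and $X+H\subseteq X\cup\{0\}$, then
$X=\Z_p^\times$.
\item[(ii)] Suppose that $\Z_p^\times$ is the disjoint union of a coset $C$ and of two non-empty
unions of cosets $X$ and $Y$. Then $X+H$ meets $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $B:=H\cup\{0\}$. In case (i) Theorem~\ref{thm:additive}~(i) gives
\[\min\{p,|X|+q\}\le|X+B|\le|X|+1,\]
whence $|X|\ge p-1$.

For (ii) note first that $B$ is not an arithmetic progression. Indeed, a progression of length
less than $p$ whose terms add up to zero is symmetric about $0$, whereas $-1\notin B$. Assume now
that $X+H$ misses $Y$. Then
\[X+B\subseteq X\cup C\cup\{0\}\qquad\text{and}\qquad Y-B\subseteq Y\cup C\cup\{0\}.\]
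If $-H\not\subseteq X$, then $0\notin X+B$, so $|X+B|\le|X|+|B|-1\le p-2$. By
Theorem~\ref{thm:additive}~(i) and (ii) the set $B$ would be a progression. Hence
$-H\subseteq X$, and the same reasoning applied to $Y-B$ shows that $H\subseteq Y$. It follows
that
\[H-H\subseteq(X+B)\cap(Y-B)\subseteq C\cup\{0\}.\]
This is impossible, since $H-H$ contains a non-zero element together with its negative, while
$C\cap(-C)=\emptyset$.
\end{proof}

\begin{lemma}\label{lemma:square}
Let $C$ be a coset and $D:=\Z_p^\times\setminus C$. For $c\in C$ put
\[H^+(c):=\{s\in H: c+s\in D\},\qquad H^-(c):=\{t\in H: c-t\in D\}.\]
\begin{itemize}
\item[(i)] If $C\ne-H$, then $|H^+(c)|\ge(q+1)/2$. If $C\ne H$, then $|H^-(c)|\ge(q+1)/2$.
\item[(ii)] There exist $s\in H^+(c)$ and $t\in H^-(c)$ with $c+s-t\in D$.
\end{itemize}
\end{lemma}

\begin{proof}
The cardinalities of $(c+H)\cap C$ and $(c-H)\cap C$ do not depend on $c\in C$. Each of them,
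multiplied by $q$, counts the pairs $(c,c')\in C\times C$ with $c'-c\in H$. So they have a common
value $\lambda$. The two sets are disjoint and do not contain $c$, hence $2\lambda\le q-1$. Put
$r:=q-\lambda\ge(q+1)/2$. Then $|H^+(c)|=r$, except that it is $r-1$ for $C=-H$. Similarly
$|H^-(c)|=r$, except that it is $r-1$ for $C=H$. This proves (i).

If (ii) fails, then the sum of the sets $c+H^+(c)$ and $-H^-(c)$ lies in $C\cup\{0\}$. As $H$ is
a proper subgroup of $\Z_p^\times$, Theorem~\ref{thm:additive}~(iii) yields
\[|H^+(c)|\,|H^-(c)|-\nu\le q,\]
where $\nu$ is the number of pairs $(s,t)\in H^+(c)\times H^-(c)$ with $c+s-t=0$. For
$C\ne\pm H$ both factors equal $r$, and $\nu\le r$. For $C=\pm H$ their product is $r(r-1)$.
Moreover $\nu=0$ in this case, because a pair counted by $\nu$ would give $t=c+s\in D$ and
$-s=c-t\in D$. In either case we obtain
\[q\ge r(r-1)\ge(q^2-1)/4,\]
which is false for $q\ge5$.
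\end{proof}

\section{The growth method}\label{sec:growth}

Let $\Omega\subset V$ be a non-empty finite set of vectors with support $H$, no two of which lie
in the same $A$-orbit. Denote by $L$ the algebra of all functions $\Omega\to\F$. It carries the
non-degenerate bilinear form
\[\langle f,f'\rangle:=\sum_{w\in\Omega}f(w)f'(w).\]
Polynomials are regarded as elements of $L$ by restriction. Each $x_s$ is a unit of $L$. The
monomials of weight zero span $L$, since $\F[V]^A$ restricts to a unital subalgebra that
separates the points of $\Omega$.

\begin{definition}\label{def:system}
A \emph{system} is a family $E=(E(b))_{b\in\Z_p^\times}$ of subspaces of $L$ such that
$\dim E(b)$ depends only on the coset of $b$. Its \emph{length} is the integer
\[\ell(E):=\frac1q\sum_{b\in\Z_p^\times}\dim E(b).\]
An \emph{edge} $b\to b+s$ is a pair of non-zero residues whose difference $s$ lies in $H$. For
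two systems we write $E\prec E'$ if $E(b)\subseteq E'(b)$ for all $b$ and
$x_sE(b)\subseteq E'(b+s)$ for all edges $b\to b+s$.
\end{definition}

We begin with the systems of constant dimension.

\begin{lemma}\label{lemma:constant}
Let $E\prec E'$ and $\ell(E')\le\ell(E)+1$. Suppose that all the spaces $E(b)$ have the same
dimension and that one of them contains a unit. Then $E(b)=L$ for all $b$.
\end{lemma}

\begin{proof}
There is a coset $C$ such that $E'(b)=E(b)$ for all $b\in D:=\Z_p^\times\setminus C$. Call an
edge $b\to b+s$ \emph{tight} if $x_sE(b)=E(b+s)$. Comparing dimensions we see that every edge
ending in $D$ is tight. The $x_s$ are commuting units, so the following rule holds: if three of
the four edges
\[b\to b+s\to b+s+t,\qquad b\to b+t\to b+s+t\]
are tight, then so is the fourth. We shall deduce that all edges are tight.

\emph{Edges from $D$ to $C$.} Fix $c\in C$. Let $t,t'\in H^-(c)$ be distinct and suppose that
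$t+t'\ne c$. The edges from $c-t-t'$ to $c-t$ and to $c-t'$ end in $D$, so
\begin{equation}\label{eq:incoming}
x_tE(c-t)=x_tx_{t'}E(c-t-t')=x_{t'}E(c-t').
\end{equation}
Suppose instead that $t+t'=c$. Then $t'=c-t\in D$, so $C\ne H$, and Lemma~\ref{lemma:square}~(i)
provides a third element $t''\in H^-(c)$. Equation \eqref{eq:incoming} applies to the pairs
$t,t''$ and $t',t''$. Consequently the space $x_tE(c-t)$ is the same for all $t\in H^-(c)$.

Now choose $s,t$ as in Lemma~\ref{lemma:square}~(ii). The edges $c-t\to c+s-t\to c+s$ and
$c\to c+s$ end in $D$. By our rule $c-t\to c$ is tight, and hence so is every edge from $D$ to
$c$.

\emph{Edges inside $C$.} Let $c\to c'$ be such an edge. If $C\ne-H$, then by
Lemma~\ref{lemma:square}~(i) there is a $t\in H^+(c)\cap H^+(c')$. The edges
\[c\to c+t,\qquad c'\to c'+t,\qquad c+t\to c'+t\]
end in $D$, so $c\to c'$ is tight. If $C=-H$, then there is a $t\in H^-(c)\cap H^-(c')$. The edges
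\[c-t\to c,\qquad c'-t\to c',\qquad c-t\to c'-t\]
are already known to be tight, and again so is $c\to c'$.

Next we fill in the missing weight $0$. For $s,t\in H$ we have $s+t\ne0$, and therefore
\[x_sE(-s)=x_sx_tE(-s-t)=x_tE(-t).\]
Denote this common space by $E(0)$. Given $s\in H$, pick $t\in H\setminus\{s\}$. Then
\[x_sE(0)=x_tx_sE(-t)=x_tE(s-t)=E(s).\]
Thus $x_sE(b)=E(b+s)$ holds for all $b\in\Z_p$ and $s\in H$. It follows that each $E(b)$ is
stable under multiplication by the monomials of weight zero, so it is an ideal of $L$. One of
these ideals contains a unit and they all have the same dimension, so they all equal $L$.
\end{proof}

\begin{proposition}\label{prop:growth}
Let $E\prec E'$, and suppose that some $E(b)$ contains a unit.
\begin{itemize}
\item[(i)] If $\ell(E')=\ell(E)$, then $E(b)=L$ for all $b$.
\item[(ii)] If some $E'(b)^\perp$ contains a unit, then $\ell(E')\ge\ell(E)+2$.
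\end{itemize}
\end{proposition}

\begin{proof}
Put $\delta(b):=\dim E(b)$ and $\delta'(b):=\dim E'(b)$. For every edge $b\to b+s$ we have
\begin{equation}\label{eq:monotone}
\delta(b)\le\delta'(b+s).
\end{equation}

(i) Here $\delta'=\delta$. By \eqref{eq:monotone} we may apply Lemma~\ref{lemma:connected}~(i)
to the set on which $\delta$ is maximal. So $\delta$ is constant, and Lemma~\ref{lemma:constant}
gives the claim.

(ii) The case $\ell(E')=\ell(E)$ is excluded by (i), so assume that $\ell(E')=\ell(E)+1$. Then
there are a coset $C$ and an integer $e$ such that $\delta=e$ and $\delta'=e+1$ on $C$, while
$\delta'=\delta$ outside $C$. For each integer $i\ne e+1$ the sets $\{b:\delta(b)\ge i\}$ and
$\{b:\delta'(b)\ge i\}$ coincide. By \eqref{eq:monotone} and Lemma~\ref{lemma:connected}~(i) this
set is either empty or all of $\Z_p^\times$. It contains $C$ for $i=e$ and misses $C$ for
$i=e+2$. Hence $\delta$ takes no values other than $e$ and $e+1$.

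So $\Z_p^\times$ is the disjoint union of $C$ and the sets
\[X:=\{b:\delta(b)=e+1\},\qquad Y:=\{b:\delta'(b)=e\}.\]
By \eqref{eq:monotone} the set $X+H$ misses $Y$. According to Lemma~\ref{lemma:connected}~(ii),
one of $X$ and $Y$ is empty.

If $X=\emptyset$, then $\delta$ is constant. Lemma~\ref{lemma:constant} gives $E(b)=L$ for all
$b$, which contradicts $\ell(E')>\ell(E)$.

If $Y=\emptyset$, then $\delta'$ is constant. We pass to the systems
\[N(b):=E'(-b)^\perp,\qquad N'(b):=E(-b)^\perp.\]
Clearly $N(b)\subseteq N'(b)$. For an edge $b\to b+s$, for $\varphi\in N(b)$ and for
$f\in E(-b-s)$ we have $\langle x_s\varphi,f\rangle=\langle\varphi,x_sf\rangle=0$, because
$x_sf\in E'(-b)$. So $N\prec N'$, and $\ell(N')=\ell(N)+1$. The spaces $N(b)$ have the same
dimension, and by assumption one of them contains a unit. Lemma~\ref{lemma:constant} gives
$N(b)=L$ for all $b$, which contradicts $\ell(N')>\ell(N)$.
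\end{proof}

\section{Vectors without a zero coordinate}\label{sec:full}

Suppose that the set $\Omega$ of Section~\ref{sec:growth} is stable under $H$. For $j\ge1$ and
$b\in\Z_p$ let $E_j(b)\subseteq L$ be the span of the monomials of weight $b$ and degree at most
$j$. Composition with $k\in H$ maps $E_j(b)$ isomorphically onto $E_j(kb)$. So the spaces
$E_j(b)$ with $b\ne0$ form a system $E_j$, and we have
\begin{equation}\label{eq:chain}
E_1\prec E_2\prec E_3\prec\cdots,\qquad \ell(E_1)=1,\qquad
\ell(E_j)\le\frac{p-1}{q}\,|\Omega|.
\end{equation}
Moreover $E_j(1)$ contains the unit $x_1$ for all $j$.

Observe that if $G_v\le H$, then distinct points of $Hv$ lie in distinct $A$-orbits. Indeed,
$kv=a^ik'v$ with $k,k'\in H$ gives $k^{-1}a^ik'\in H$, and so $a^i=1$.

\begin{proposition}\label{prop:full}
Let $v\in V$ have support $H$.
\begin{itemize}
\item[(i)] If $G_v$ is trivial, then $v$ is isolated in degree $p$.
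\item[(ii)] If $G_v=H$, then $v$ is isolated in degree $(p-1)/q$.
\item[(iii)] If $v'\in V$ and $v\equiv_{p+1}v'$, then $Gv=Gv'$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Take $\Omega:=Hv$. By \eqref{eq:chain} the lengths are at most $p-1$, and by
Proposition~\ref{prop:growth}~(i) they increase strictly until this value is reached. So
$E_{p-1}(b)=L$ for all $b\ne0$. In addition $E_p(0)\supseteq x_1E_{p-1}(-1)=L$. Thus the
characteristic function of $v$ belongs to $E_p(b)$ for every $b\in\Z_p$, and
Lemma~\ref{lemma:isolate} applies.

(ii) Here $Hv=\{v\}$ and no monomial vanishes at $v$. Combine Lemma~\ref{lemma:cover} for $S=H$
with Lemma~\ref{lemma:isolate}.

(iii) The monomial $\prod_{s\in H}x_s$ is a $G$-invariant of degree $q$, so $v'$ also has support
$H$. After moving $v$ and $v'$ within their orbits we may assume that $G_v$ and $G_{v'}$ are
contained in $H$. Suppose that $Gv\ne Gv'$, and take $\Omega:=Hv\cup Hv'$. Define
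$\varepsilon\in L$ to be $|G_v|$ on $Hv$ and $-|G_{v'}|$ on $Hv'$. This is a unit, since $q$ is
invertible in $\F$. For each monomial $m$ of weight zero and degree at most $p+1$ we have
\[\langle\varepsilon,m\rangle=\tau(m)(v)-\tau(m)(v')=0.\]
Hence the unit $\varepsilon x_1$ lies in $E_j(-1)^\perp$ for all $j\le p$. So
Proposition~\ref{prop:growth}~(ii) applies to $E_j\prec E_{j+1}$ for $j=1,\dots,p-1$, and we get
\[\ell(E_p)\ge1+2(p-1).\]
On the other hand $|\Omega|\le2q$, so $\ell(E_p)\le2(p-1)$ by \eqref{eq:chain}. This
contradiction shows that $Gv=Gv'$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $G$ be the non-abelian group of order $pq$, where $p>q$ are primes, and let $\F$ be
algebraically closed of characteristic different from $p$ and $q$. Then
\[\bsep(G)=p+1.\]
\end{theorem}

\begin{proof}
In view of Proposition~\ref{prop:lower} only the upper bound has to be shown. For $q=2$ it
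follows from the equality $\beta(G)=p+1$, due to Schmid \cite{Schmid} and Sezer \cite{Sezer}
(see also \cite[Corollary 5.6]{CzD2}). For $q=3$ the equality $\bsep(G)=p+1$ is proved in
\cite{Cz}, in every characteristic not dividing $3p$. Let $q\ge5$, and let $z\equiv_{p+1}z'$ be
two points of a $G$-module.

If both points are fixed by $A$, then they lie in a direct summand on which $G$ acts through
$G/A$. Since $\beta(G/A)=q$, they have the same orbit.

Otherwise the module can be written as $V\oplus W$, with $V$ as in \eqref{eq:V}, in such a way
that $z=(v,w)$ and $z'=(v',w')$ where $v,v'$ are not both zero. By symmetry we may assume that
$v$ has at least as many non-zero coordinates as $v'$. Since $v\equiv_{p+1}v'$,
Proposition~\ref{prop:degenerate}~(ii) or Proposition~\ref{prop:full}~(iii) shows that $Gv=Gv'$.
After moving $z$ and $z'$ within their orbits we may therefore assume that $v'=v$ and that $G_v$
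is trivial or equal to $H$.

(1) If $G_v$ is trivial, then $v$ is isolated in degree $p$, by
Proposition~\ref{prop:degenerate}~(i) or Proposition~\ref{prop:full}~(i).
Lemma~\ref{lemma:reduction} gives $z=z'$.

(2) If $G_v=H$, then $v$ has support $H$, and it is isolated in degree $(p-1)/q$ by
Proposition~\ref{prop:full}~(ii). As $(p-1)/q+q\le p+1$, Lemma~\ref{lemma:reduction} gives
$Gz=Gz'$.
\end{proof}

Cziszter and Domokos proved that $\beta(G)\ge\beta(N)+\beta(G/N)-1$ whenever $N$ is a normal
subgroup with abelian quotient (see \cite[Theorem 3.3]{CzD2}). For $N=A$ this reads
$\beta(G)\ge p+q-1$, and we obtain:

\begin{corollary}\label{cor:gap}
For the non-abelian group $G$ of order $pq$ we have
\[\beta(G)-\bsep(G)\ge q-2,\]
with equality if and only if $\beta(G)$ has the value conjectured by Pawale.
\end{corollary}

\begin{remark}
The upper bound in Theorem~\ref{thm:main} holds over every field in which $pq$ is invertible.
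Indeed, the invariants of a given degree over the algebraic closure are spanned by those defined
over the original field.
\end{remark}

\end{document}
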